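\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\vol{\operatorname{vol}}
\def\Vol{\operatorname{Vol}}
\def\Hbar{\overline{\mathbb H}{}^3}

\begin{document}

\title{Hyperbolic volume and the Turaev genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volume of a hyperbolic alternating link is bounded linearly by the topology of its simplest spanning surface. We show that for an arbitrary hyperbolic link the error in this estimate is at most linear in the Turaev genus. In particular, the volume of a hyperbolic knot is at most a universal constant times the sum of its Turaev genus and its crosscap number (or its Seifert genus). This gives a lower bound on the Turaev genus that comes from hyperbolic geometry.
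\end{abstract}

\maketitle

\section{Introduction}

Lackenby \cite{La} proved that the volume of a hyperbolic alternating link agrees, up to a universal factor, with the twist number of a twist-reduced alternating diagram. Dasbach and Lin \cite{DLin} recovered the twist number from the Jones polynomial, and Kalfagianni and Lee \cite{KL} showed that it is also comparable to the crosscap number. Thus the volume of an alternating link is bounded linearly by the first Betti number of any spanning surface. No such bound holds for all knots, since Brittenham \cite{Br2} constructed hyperbolic knots of genus one with arbitrarily large volume. In this paper we show that the discrepancy is bounded by the Turaev genus.

The Turaev genus $g_T(L)$ of a link \cite{Tu,DFKLS} vanishes exactly when $L$ is alternating. Every diagram gives an upper bound for it, so the difficulty lies in finding lower bounds. These have come from the widths of Khovanov homology \cite{CKS} and knot Floer homology \cite{Lo}, from concordance invariants \cite{DL1,JKK}, and from the spanning surface defect \cite{It,KPSR}. Dasbach and Lowrance \cite{DL2} found an obstruction to Turaev genus one in the extreme coefficients of the Jones polynomial. The surveys \cite{CK,KK} ask how the Turaev genus is related to the geometry and topology of the link complement. To our knowledge, no lower bound in terms of hyperbolic volume was known.

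A \emph{spanning surface} of $L$ is a compact surface in $S^3$ with boundary $L$ and no closed components. It need not be connected or orientable. Let $\chi(L)$ be the largest Euler characteristic of a spanning surface, and let $\vol(L)$ be the volume of the complement of $L$.

\begin{theorem}\label{theorem:main}
There is a constant $C$ such that every hyperbolic link $L$ satisfies
$$\vol(L)\leq C\big(|\chi(L)|+g_T(L)\big).$$
\end{theorem}

Alternating knots show that the first term on the right is needed, and Brittenham's knots show that the second is. For a knot $K$, write $g(K)$ for the Seifert genus and $\gamma(K)$ for the crosscap number.

\begin{corollary}\label{corollary:knots}
Every hyperbolic knot $K$ satisfies
$$g_T(K)\geq \frac{\vol(K)}{C}-\min\{2g(K),\gamma(K)\}.$$
For each $k$, the complements of all hyperbolic knots with $g_T(K)\leq k$ and $\min\{2g(K),\gamma(K)\}\leq k$ are Dehn fillings of finitely many manifolds.
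\end{corollary}

The same lower bound holds for the dealternating number, which is at least the Turaev genus \cite{AK}. Outside the alternating case, the closest earlier result we know is Brittenham's linear bound on volume in terms of the canonical genus \cite{Br1}.

The earlier bounds are proved by counting the twist regions of a diagram. That approach fails already in Turaev genus one, because almost alternating diagrams of the unknot can be arbitrarily complicated \cite{Ts}. We do not try to simplify the diagram. Instead, we put a simplest spanning surface $F$ in the standard position of Menasco and Thistlethwaite \cite{Me,MT}. We show that, apart from a number of pieces linear in $|\chi(L)|+g_T(L)$, the complement of $F$ is an interval bundle. An interval bundle can still hold a great deal of volume, as fibered knots show. Here, however, its two ends are matched with bounded local distortion, and a circle packing of $F$ converts this fact into a volume estimate. This last step is modeled on Gromov's smoothing technique \cite{Gr} and on the bound of Kojima and McShane \cite{KM} for mapping tori.

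We have not computed $C$, and we do not know whether $|\chi(L)|$ is in turn bounded linearly by $\vol(L)+g_T(L)$. All constants implied by the notation $O(\cdot)$ are universal.

In Section \ref{section:Turaev} we use mutation to pass from the Turaev genus to the number of non-alternating edges of a diagram. Section \ref{section:surfaces} describes a simplest spanning surface in terms of such a diagram. Theorem \ref{theorem:main} and Corollary \ref{corollary:knots} are proved in Section \ref{section:volume}.

\section{The Turaev genus}\label{section:Turaev}

A diagram of small Turaev genus may have many non-alternating edges. In this section we remove most of them without changing the volume.

\subsection{Tait graphs}

Let $D$ be a connected diagram with $c(D)$ crossings, whose all-$A$ and all-$B$ states have $s_A(D)$ and $s_B(D)$ components. Its Turaev surface has genus
$$g_T(D)=\tfrac12\big(2+c(D)-s_A(D)-s_B(D)\big),$$
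and $g_T(L)$ is the minimum over the diagrams of $L$. The number $g_T(D)$ is additive under connected sum of diagrams.

A connected diagram with at least two crossings is \emph{prime} if every circle crossing it in exactly two points has no crossings on one of its sides. A prime diagram has no loop edges. If two of its edges join the same two crossings and are adjacent at both, then they bound a bigon face. Both facts follow by considering a circle parallel to the edges in question.

Shade $D$ like a checkerboard and let $G$ be its Tait graph, which has a vertex for each shaded face and an edge for each crossing. If $D$ is prime, then $G$ has no loops and no cut vertices. Color a crossing, and its edge in $G$, \emph{red} if its $A$-resolution joins the shaded faces and \emph{blue} otherwise. An edge of $D$ is non-alternating exactly when its ends have different colors.

A vertex or face of $G$ is \emph{mixed} if it is incident to edges of both colors. Define a connected bipartite graph $H$ as follows. Its vertices are the components of the union of the red edges and the components of the union of the blue edges. Each mixed vertex of $G$ gives an edge of $H$ joining the two components that contain it.

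\begin{lemma}\label{lemma:betti}
The first Betti number of $H$ is $g_T(D)$.
\end{lemma}

\begin{proof}
Suppose $G$ has $v$ vertices, of which $v'$ are mixed. Let $k_R$ and $k_B$ count the components of the red and blue spanning subgraphs. The all-$A$ and all-$B$ states bound neighborhoods of these subgraphs, so $s_A+s_B=2k_R+2k_B+c-2v$. Hence $g_T(D)=1+v-k_R-k_B$. Each unmixed vertex is isolated in exactly one of the two subgraphs, so $H$ has $k_R+k_B-(v-v')$ vertices. It has $v'$ edges.
\end{proof}

\subsection{Mutation}

Armond and Lowrance \cite{AL} showed that links of Turaev genus one are mutants of almost alternating links. The next lemma applies their reordering of tangles in every genus.

\begin{lemma}\label{lemma:mutation}
A prime diagram $D$ can be changed by Conway mutations into a prime diagram with at most $36\,g_T(D)$ non-alternating edges.
\end{lemma}

\begin{proof}
Suppose $H$ has three distinct consecutive vertices $G_1,G_2,G_3$ of valence two. Let $v_{i-1}$ and $v_i$ be the mixed vertices of $G_i$. The vertices $v_0,\dots,v_3$ are distinct because $H$ is bipartite. Since $G$ has no loops or cut vertices, each component of the space $G\setminus\{v_0,v_2\}$ contains the interior of a path from $v_2$ to $v_0$. Such a path passes through $v_1$ or $v_3$. So there are exactly two components, and some circle through $v_0$, $v_2$ and two faces separates $G_1\cup G_2$ from the rest of $G$.

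Rotate the disk containing $G_1\cup G_2$ by a half turn in the plane. This mutation preserves primeness and the Betti number of $H$. Afterwards $v_0$ and $v_2$ are no longer mixed. The only faces that change are the two crossed by the circle, and they were mixed before. Hence the total number of mixed vertices and faces drops. Repeat this for $G$ and for its dual as long as possible.

Put $g=g_T(D)$. The graph $H$ has no vertex of valence one, since $G$ has no cut vertex. So in the end $H$ is a point, a cycle of length two, or a subdivision of a graph with at most $3g-3$ edges in which each edge is cut into at most three. Thus $G$ has at most $9g$ mixed vertices, and dually at most $9g$ mixed faces. Each non-alternating edge of $D$ lies between a mixed vertex and a mixed face. These incidences form a simple bipartite plane graph on at most $18g$ vertices, which has at most $36g$ edges.
\end{proof}

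Call a spanning surface $F$ of $L$ \emph{optimal} if $\chi(F)=\chi(L)$. An optimal surface is incompressible. Indeed, a compression raises $\chi$ by two, and a closed component that it creates is not a sphere and can be discarded without lowering $\chi$.

\begin{proposition}\label{proposition:reduction}
For every hyperbolic link $L$ there is a hyperbolic link $L'$ with $\vol(L')=\vol(L)$ and $\chi(L')=\chi(L)$ that has a prime diagram with at most $36\,g_T(L)$ non-alternating edges.
\end{proposition}

\begin{proof}
The link $L$ is prime and non-split. So among the diagrams realizing $g_T(L)$, one with the fewest crossings is prime. By Lemma \ref{lemma:mutation}, it suffices to consider one mutation along a Conway sphere $\Sigma$.

If $\Sigma$ is compressible, then one side is a rational tangle with links summed into its strings. The mutant is a connected sum of the same factors as $L$. Only one factor is nontrivial, so the mutant is $L$.

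If $\Sigma$ is incompressible, then the mutant is hyperbolic and has the same volume, by a theorem of Ruberman \cite{Ru}. After removing trivial circles of intersection, an optimal surface meets $\Sigma$ in two arcs and some circles that separate the arcs. The mutation preserves this system of curves up to isotopy. So the mutant bounds a surface with the same Euler characteristic, possibly with closed components. None of these is a sphere, since an innermost disk on it would compress $\Sigma$. Discarding them shows that mutation does not decrease $\chi(L)$, and by symmetry it preserves it.
\end{proof}

\section{Spanning surfaces}\label{section:surfaces}

In this section $D$ is a prime diagram of a hyperbolic link $L$ with $n$ non-alternating edges, and
$$N=n+|\chi(L)|.$$
Since $L$ is hyperbolic, every component of a spanning surface has negative Euler characteristic. In particular $N\geq1$. Our goal is Theorem \ref{theorem:structure}.

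\subsection{Boxes and polyhedra}

A \emph{box} is a ball that meets the projection sphere in a disk, inside which $D$ is a two-string braid with at least one crossing. The braid need not alternate. A spanning surface is \emph{standard} in a box if it meets the box in the twisted band between the two strings. Consider all families of disjoint boxes in which some optimal surface is standard. Fix a family that leaves the fewest crossings unboxed and, subject to this, has the fewest boxes.

This choice has the following consequence.
\begin{itemize}
\item[$(*)$] No bigon face joins an end of a box to an unboxed crossing or to an end of another box.
\end{itemize}
Otherwise the two would lie in a larger box, and an isotopy preserving $L$ would stretch the band of the first box over all of the larger one.

Let $E$ be the exterior of $L$, and let $E'$ be the result of removing the boxes from $E$. We use the usual decomposition into two polyhedra. At each unboxed crossing, the \emph{crossing arc} is the vertical segment between the strands. Each face of $D$ not contained in a box gives a disk in $E'$, also called a \emph{face}. Its boundary consists of crossing arcs, \emph{link sides} running along the edges of $D$, and \emph{box sides} lying on the boxes. The faces cut $E'$ into two balls $P^+$ and $P^-$, and each crossing arc appears twice on the boundary of each ball.

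On $\partial E$, draw the meridians through the ends of the crossing arcs and the meridians on the boundaries of the boxes. They cut out one annulus for each edge outside the boxes. The two link sides of the edge are spanning arcs of this annulus, transverse to all meridians. The crossing arcs, link sides, box sides and drawn meridians are the \emph{rods}. They divide $\partial P^\pm$ into the faces and some \emph{boundary polygons}, each of the latter with at most eight sides.

Suppose an alternating edge joins two unboxed crossings. Then its link sides have the same endpoints and together form a curve homotopic to a meridian. They cut the annulus into two triangles, one on $P^+$ and one on $P^-$.

\subsection{Standard position}

An optimal surface is \emph{admissible} if it is standard in the boxes, it is in general position with respect to the rods and faces, and its boundary is transverse to all meridians. We place the ends of the band in each box just above the projection sphere, so that the surface misses the box sides.

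Choose an admissible surface $F$ with the fewest points on crossing arcs. Subject to this, take the fewest points on link sides, and then the fewest closed curves of intersection with the faces. A link side is \emph{free} if it misses $F$. The following is a version of the standard position in \cite{MT}.

\begin{lemma}\label{lemma:normal}
The surface $F$ has the following properties.
\begin{enumerate}
\item It meets the faces in arcs and the balls $P^\pm$ in disks.
\item No arc of $F$ in a face or boundary polygon has both ends on one side. No arc in a face joins a crossing arc to an adjacent link side.
\item If an alternating edge between unboxed crossings has a free link side, then its other link side meets $F$ exactly once.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a disk in the interior of $E'$ meets $F$ exactly in its boundary. This boundary bounds a disk in $F$, which misses the boxes because each band meets $\partial F$. Exchanging the two disks gives an admissible surface. Applied to an innermost closed curve in a face, the exchange contradicts the choice of $F$. If some component of $F\cap P^\pm$ is not a disk, apply the exchange to a compressing disk for $F\cap P^\pm$. The disk that is removed meets the faces, but not in closed curves, so it meets a crossing arc. This is again a contradiction, and (1) follows.

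If $\partial F$ and a link side cobounded a bigon in an annulus, removing an innermost bigon would reduce the number of points on link sides. So all intersections of $\partial F$ with a given link side have the same sign. This gives (2) for boundary polygons. It also gives (3), since $\partial F$ meets a meridian algebraically once.

An outermost arc with both ends on a crossing arc could be pushed across that crossing arc, removing two points. An outermost arc in a face with both ends on a link side cuts off a boundary compressing disk. Its ends have the same sign, so the disk meets $\partial E$ in an arc running from one side of $\partial F$ to the other. The compression therefore turns a longitude into another longitude and raises $\chi$ by one, which is impossible.

Finally, take an innermost arc cutting off a corner $v$ between a crossing arc and a link side. Pushing $F$ across the corner removes one point from the crossing arc. The new boundary is isotopic, without passing the end of any crossing arc, to the curve obtained by sliding $\partial F$ across $v$ along the meridian of $v$. That curve is transverse to the meridians, so we again contradict the choice of $F$.
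\end{proof}

\subsection{Counting bands}

A \emph{coloring} of a diagram assigns a real number to each edge. At each crossing, the two edges of the overstrand must have the same value, and this value must be the mean of the values on the understrand. The dimension of the space of colorings is a link invariant. It is at least one, and it is additive under split union.

\begin{lemma}\label{lemma:coloring}
For a connected diagram with $m$ non-alternating edges, the space of colorings has dimension at most $\max\{1,m\}$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of edges on which a coloring is largest, and suppose that they all alternate. Each of them ends in exactly one overcrossing, and all four edge ends at that crossing belong to $Z$. There are $|Z|/2$ such crossings, so they account for all $2|Z|$ ends. Hence $Z$ is the whole diagram. Thus colorings are constant if $m=0$. If $m>0$, every coloring attains its maximum and its minimum on non-alternating edges, so it is determined by its values there.
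\end{proof}

Following Tsukamoto \cite{Ts}, call an arc of $F$ in a face a \emph{short arc} at the crossing $x$ if it joins the two link sides adjacent to the crossing arc of $x$. Let $X$ be the set of unboxed crossings that have a short arc. Cutting a surface along such arcs is a device used in \cite{AdK,Ts}.

\begin{lemma}\label{lemma:bands}
There are $O(N)$ boxes, and $|X|=O(N)$.
\end{lemma}

\begin{proof}
Choose $X'\subset X$ with $|X'|\geq|X|/5$ so that no edge joins two crossings of $X'$. Let $x\in X'$. By Lemma \ref{lemma:normal}(2), an innermost short arc at $x$ cuts off a disk containing the crossing arc and no other point of $F$. Slide the short arc across this disk, by an isotopy preserving $L$, until the surface contains the crossing arc. These isotopies have disjoint supports and miss the boxes.

Now cut the surface along the crossing arc of $x$. Regard the crossing as the rational tangle of fraction $1$. The cut is a band surgery along the core arc of this tangle. It produces a rational tangle of fraction $p/q$ with $|p-q|=1$, determined by the twisting of the surface along the arc. If the fraction were $0$ or $\infty$, the surface would be a checkerboard band near $x$, and we could add a box at $x$. So the fraction is positive and finite. The new tangle therefore has a connected alternating diagram whose crossings all have the color of $x$ \cite{Co}.

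Cut the band in each box as well. This replaces the braid by two \emph{caps}, one at each end. Let $k$ be the total number of cuts. We obtain a spanning surface $F_0$ for a diagram $D_0$, with $\chi(F_0)=\chi(L)+k$. Each cut leaves two \emph{scars} on $\partial F_0$, which for a box are its caps. An edge of $D_0$ whose ends have different colors contains an edge of $D$ with the same property. So $D_0$ has at most $n$ non-alternating edges.

Let $d\geq\chi(F_0)$ be the number of disk components of $F_0$. Their boundaries are split unknots. By Lemma \ref{lemma:coloring}, at most $n$ of them lie in non-alternating connected components of $D_0$. Each of the others is an entire connected component $U$ of $D_0$, and is thus an alternating diagram of the unknot. We claim that such a $U$ has at least three scars if $D_0$ is disconnected.

Since $D$ is connected, $U$ has a cap. If $U$ contains one of the rational tangles, then it has two more scars. So assume that it contains none.

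Suppose $U$ has no crossings. A single cap would give a loop edge of $D$. Exactly two caps from one box would make $U$ all of $D_0$. Exactly two caps from different boxes would give a bigon, contradicting $(*)$.

Suppose $U$ has crossings. Its determinant, which is one, counts the spanning trees of its Tait graph \cite{Cr}. So every crossing of $U$ is nugatory, and $U$ has at least two loop edges. Each loop edge contains a cap, because $D$ has no loop edges. If it contained only one, we would again get a bigon contradicting $(*)$. This proves the claim.

We conclude that $\chi(L)+k\leq d\leq n+1+2k/3$, so $k\leq3(N+1)$.
\end{proof}

\subsection{Counting regions}

We return to the original surface $F$. Shrink each box to a vertex, and let $Y$ consist of these vertices and the crossings in $X$. For an edge $e$ or a face $f$ of the resulting four-valent graph, let $\epsilon(e)$ or $\epsilon(f)$ be its number of free link sides.

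\begin{lemma}\label{lemma:count}
We have $\displaystyle\sum_f|\epsilon(f)-2|+\sum_e|1-\epsilon(e)|=O(N)$.
\end{lemma}

\begin{proof}
If the graph has $v$ vertices, then it has $2v$ edges and $v+2$ faces. Each link side belongs to one edge and one face, so
\begin{equation}\label{equation:euler}
\sum_f(\epsilon(f)-2)+\sum_e(1-\epsilon(e))=-4.
\end{equation}
Let $f$ be a face not incident to $Y$. If $f$ contains no arcs, then all of its link sides are free. Otherwise its arcs cut off two outermost disks. By Lemma \ref{lemma:normal}(2) and the absence of short arcs, each of these contains a whole link side. In both cases $\epsilon(f)\geq2$. By Lemma \ref{lemma:normal}(3), an alternating edge not incident to $Y$ has $\epsilon(e)\leq1$. So the negative terms of \eqref{equation:euler} total at least $-n-12|Y|$, and Lemma \ref{lemma:bands} finishes the proof.
\end{proof}

Call an edge $e$ \emph{regular} if it alternates, is not incident to $Y$, and has $\epsilon(e)=1$. All but $O(N)$ edges are regular. If both edges of the overstrand at a crossing are regular, erase the meridian between their triangles on $P^+$ and call the union a \emph{square}. Define squares on $P^-$ in the same way, using understrands. The squares on each ball are disjoint. By Lemma \ref{lemma:normal}(3), the surface $F$ meets a square in a single arc, which cuts it into two \emph{half-squares}.

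Fix $P=P^\pm$. The surface $F$ cuts the faces and the remaining boundary polygons of $P$ into \emph{regions}. A side of a region is \emph{horizontal} if it is an arc of $F$ or lies on a square, and \emph{vertical} otherwise. A side on a square always has an end on a crossing arc. So a path of horizontal sides is either a free link side, or an arc of $F$ extended by at most one side at each end. A \emph{rectangle} is a region with exactly two vertical sides, which are not adjacent. The rest of its boundary consists of two \emph{horizontal paths}.

\begin{theorem}\label{theorem:structure}
The regions of $P$ that are not rectangles have $O(N)$ sides in total. Every component of $\partial P\setminus F$ that contains no such region is an annulus. The other components have $O(N)$ boundary curves in total.
\end{theorem}

\begin{proof}
Mark a side of a face if it is a box side, a free link side, or a link side that is not on a square of $P$. Every face has a marked side. The components of the rest of its boundary are its \emph{runs}. A run alternates between crossing arcs and link sides, beginning and ending with a crossing arc, and each of its link sides meets $F$ once. So each piece into which $F$ cuts a run contains exactly one vertical side. No arc has both ends on one run, since an outermost such arc would either contradict Lemma \ref{lemma:normal}(2) or be a short arc between regular edges.

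In a face with $k$ marked sides, the runs and marked sides form at most $2k$ intervals, and every arc joins two different intervals. The arcs therefore fall into $O(k)$ parallel families. A region between adjacent arcs of a family is a rectangle, and the other regions have $O(k)$ sides in total. If the only marked sides are two free link sides lying on squares, then there are just two runs, and every region of the face is a rectangle. By Lemma \ref{lemma:count}, the faces not of this kind have $O(N)$ marked sides in total. There are also $O(N)$ boundary polygons other than squares, and each contains $O(1)$ parallel families. This proves the first statement.

Let $Z$ be the closure of a component of $\partial P\setminus F$. Removing its half-squares does not change its topology. What remains is made of regions glued along their vertical sides. If the region $R$ has $s(R)$ vertical sides, then
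$$\chi(Z)\geq\sum_{R\subset Z}\Big(1-\frac{s(R)}2\Big).$$
The difference is the number of interior vertices, and there are none if all the regions are rectangles. Since $Z$ is planar, it has $2-\chi(Z)$ boundary curves. The other two statements follow.
\end{proof}

\section{Hyperbolic volume}\label{section:volume}

In this section we prove Theorem \ref{theorem:main}. The surface $F$ may cut $P^\pm$ into an enormous number of pieces. We compute the volume from a chain whose vertices are probability measures, chosen so that most of these pieces contribute very little.

\subsection{Circle packings}

Let $\mathcal P$ be the set of finitely supported probability measures on $\Hbar=\mathbb H^3\cup\partial\mathbb H^3$, with the $\ell^1$ metric.

We use the circle packing theorem of Koebe, Andreev and Thurston \cite[Chapter 13]{Th}. It states that a simplicial triangulation of a closed orientable surface of genus at least two determines a unique hyperbolic metric and radii $r_v$ such that the triangles are geodesic and each edge $uv$ has length $r_u+r_v$. The disks of radius $r_v$ about the vertices are embedded and have disjoint interiors.

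\begin{lemma}\label{lemma:packing}
Let $S$ be a closed orientable surface of genus at least two, divided into polygons by a graph of valence at most eight. Suppose that some disjoint embedded polygons are designated as \emph{plates}, and that exactly one edge leaves a plate at each of its vertices. Suppose that $S$ has a reflection preserving this structure, whose fixed set $J$ is a union of edges disjoint from the plates.

Then for every homomorphism $\pi_1S\to\operatorname{Isom}^+\mathbb H^3$ there is a continuous equivariant map $\Phi\colon\widetilde S\to\mathcal P$ such that
$$\ell(J)+\sum_{\text{edges }e}\min\{1,\ell(e)\}^2+\sum_{\text{plates }f}\ell(\partial f)\min\{1,\ell(\partial f)\}=O(|\chi(S)|).$$
Here $\ell$ of a path is the length of the image under $\Phi$ of a lift.
\end{lemma}

\begin{proof}
Collapse each plate to a vertex, subdivide barycentrically twice, and apply the circle packing theorem. By uniqueness the reflection is an isometry. Expand each plate again so that it becomes the round disk about its vertex.

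An edge that is not on a plate runs along radii of at most five disks, none of which is a plate. Each such disk is used by at most eight edges, and a disk of radius $r$ has area at least $\pi r^2$. A disk of area $A$ has circumference $\lambda=\sqrt{4\pi A+A^2}$, so $\lambda\min\{1,\lambda\}=O(A)$. This bounds the term of each plate, and also the terms of the edges on it. Hence both sums are $O(|\chi(S)|)$ if hyperbolic length is used in place of $\ell$. It remains to find an $O(1)$-Lipschitz map $\Phi$ with $\ell(J)=O(|\chi(S)|)$.

Call a point \emph{thin} if its injectivity radius is less than $\eta$, and \emph{thick} otherwise. Take $\eta<1$ to be a universal constant so small that the components of the preimage of the thin part in $\widetilde S$ have cyclic stabilizers and are at distance at least one from each other. Choose a maximal $\eta/10$-separated set in the thick part. This net has $O(|\chi(S)|)$ points. Let $\Omega$ consist of the lifts of the net points and the components just described. For $x\in\widetilde S$, give $\omega\in\Omega$ the weight
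$$\max\{0,\eta/5-d(x,\omega)\}.$$
Only $O(1)$ weights are nonzero, and their sum is at least $\eta/10$. Normalizing them gives an $O(1)$-Lipschitz map to the probability measures on $\Omega$. Every cyclic group of isometries fixes a point of $\Hbar$, so there is an equivariant map $\Omega\to\Hbar$. Pushing the measures forward defines $\Phi$.

The map $\Phi$ is locally constant outside the closed $\eta/5$-balls about the lifts of the net points. Each of these balls meets at most one lift of $J$. Otherwise the product of the reflections in two lifts would be a nontrivial deck transformation moving the center by less than $\eta$. So each net point contributes $O(1)$ to $\ell(J)$.
\end{proof}

\subsection{Straight chains}

Let $\Lambda_k$ be the $(k+1)$st exterior power of the real vector space with basis $\Hbar$, with its $\ell^1$ norm.The usual boundary map makes $\Lambda_*$ a chain complex. It is acyclic, because a reduced cycle $z$ is the boundary of $\mu\wedge z$ for any $\mu\in\mathcal P$. The signed volume of a geodesic tetrahedron extends to an invariant linear function $\Vol$ on $\Lambda_3$ that vanishes on boundaries. It satisfies $|\Vol z|\leq v_3\|z\|$, where $v_3$ is the volume of the regular ideal tetrahedron.

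Let $t=\mu_0\wedge\dots\wedge\mu_3$ with all $\mu_i\in\mathcal P$. Subtracting one factor from another does not change $t$. So for any two different pairs of indices $\{i,j\}$ and $\{k,l\}$,
\begin{equation}\label{equation:wedge}
\|t\|\leq1,\qquad \|t\|\leq\|\mu_i-\mu_j\|,\qquad \|t\|\leq\|\mu_i-\mu_j\|\,\|\mu_k-\mu_l\|.
\end{equation}

Give the exterior $E$ of a hyperbolic link a cell structure, and cone off each boundary plane of its universal cover. Let $\Psi$ be an equivariant chain map from the resulting complex to $\Lambda_*$. Assume that it sends vertices into $\mathcal P$, and sends each cone point to the point mass at the corresponding parabolic fixed point. Summing over one lift of each oriented $3$-cell, we have
\begin{equation}\label{equation:volume}
\vol(L)=\Big|\sum_\sigma\Vol\Psi(\sigma)\Big|\leq v_3\sum_\sigma\|\Psi(\sigma)\|.
\end{equation}
For the straightening map this is Thurston's computation of volume \cite[Chapter 6]{Th}. Any two such maps $\Psi$ are equivariantly chain homotopic, because $\Lambda_*$ is acyclic and $\pi_1E$ acts freely on all cells except the cone points. So the equality holds for all of them.

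\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Proposition \ref{proposition:reduction}, it suffices to show that $\vol(L)=O(N)$ in the setting of Section \ref{section:surfaces}.

\smallskip\noindent\emph{The cells.}
Thicken $F$ to a thin interval bundle $\nu F$, and let $M$ be the closure of $E\setminus\nu F$. Each arc of $F$ on $\partial P^\pm$ becomes a strip. We count this strip as a rectangle whose horizontal paths are the two copies of the arc.

Choose collars $\partial P^\pm\times[0,1]$, with level $0$ outermost, that meet $\nu F$ in products. The product of $[0,1]$ with a region, strip or half-square is a \emph{collar cell}. The surface $\partial M$ meets the rest of $P^\pm$ in disjoint disks, which we call \emph{plates}. They cut the rest of $P^\pm$ into balls, which we call \emph{chambers}. Each box consists of a thickened band and a solid torus, and the boundary of each has $O(1)$ cells.

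A chamber is a \emph{product} if its boundary consists of two plates together with rectangles and half-squares. All chambers in $\nu F$ are products. By Theorem \ref{theorem:structure}, the chambers that are not products have $O(N)$ plates in total.

\smallskip\noindent\emph{The vertices.}
The annuli of $M\cap\partial E$ are foliated by arcs of meridians. Collapsing these arcs turns $\partial M$ into a closed surface $S$, made of the two sides of $F$ joined along $\partial F$. The cell structure of $F$ induces one on $S$, of valence at most eight. Exchanging the two sides is a reflection with fixed set $J=\partial F$. Each component of $S$ has genus at least two, and $\chi(S)=2\chi(L)$.

Apply Lemma \ref{lemma:packing} to each component of $S$, using the holonomy of $E$. This gives an equivariant map $\Phi$ from the preimage of $\partial M$ in $\widetilde E$ to $\mathcal P$. The edges in $M\cap\partial E$ are either collapsed or cover $J$ at most four times, so their total length is $O(N)$. Therefore
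\begin{equation}\label{equation:energy}
\sum_{\text{edges }e\subset\partial M}\min\{1,\ell(e)\}^2+\sum_{\text{plates }f}\ell(\partial f)\min\{1,\ell(\partial f)\}=O(N).
\end{equation}

The only vertices not on $\partial M$ are the copies at level $1$ of the vertices of $P^\pm$. Each half-square at level $1$ shares an edge with a plate. Give its remaining vertices the value of $\Phi$ at one end of that edge. At all other vertices choose any equivariant values.

Put $\Psi(v)=\Phi(v)$ for each vertex. For a cell $\sigma$ of higher dimension, put
$$\Psi(\sigma)=\Psi(v_\sigma)\wedge\Psi(\partial\sigma),$$
where $v_\sigma$ is a vertex of $\sigma$, chosen equivariantly and equal to the cone point if $\sigma$ has one. Then the image of a $3$-cell $\sigma$ is a sum of \emph{terms}
$$\pm\Psi(v_\sigma)\wedge\Phi(v_\tau)\wedge\Phi(a)\wedge\Phi(b),$$
with at most one term for each pair of a $2$-cell $\tau\subset\sigma$ and an edge $ab\subset\tau$. We bound the terms for each kind of cell in turn.

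\smallskip\noindent\emph{Boxes.}
A thickened band has $O(1)$ terms. Complete the cell structure of each solid torus with a meridian disk and a $3$-cell. The stabilizer of a lift of the solid torus is cyclic, so it fixes a point of $\Hbar$. For these two cells, use the point mass at that point in place of $\Psi(v_\sigma)$. The contribution of the disk to the $3$-cell then vanishes, and $O(1)$ terms remain. By Lemma \ref{lemma:bands}, the boxes contribute $O(N)$.

\smallskip\noindent\emph{Cusps.}
A $2$-cell of $\partial E$ either lies in $M$ or is a strip. In both cases, two vertices of each of its terms are the ends of an edge of that cell lying in $M\cap\partial E$. By the second bound in \eqref{equation:wedge}, the cones contribute $O(\ell(J))=O(N)$.

\smallskip\noindent\emph{Collar cells.}
By Theorem \ref{theorem:structure}, the collar cells over regions that are not rectangles have $O(N)$ terms in total. Every other collar cell has $O(1)$ terms, and its vertices fall into at most two classes. There is one class for each horizontal path of a rectangle, and a single class for a half-square.

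Within a class, the values of $\Phi$ are taken at points joined by $O(1)$ edges of $\partial M$. These edges belong to the cell itself or to the collar cell of an adjacent half-square. Among any four vertices, two different pairs each lie within a class. By the third bound in \eqref{equation:wedge}, the cell contributes $O\big(\sum\min\{1,\ell(e)\}^2\big)$, where the sum runs over those $O(1)$ edges. Each edge is used by $O(1)$ cells. So the total is $O(N)$ by \eqref{equation:energy}.

\smallskip\noindent\emph{Chambers.}
Let $W$ be a chamber, and let $\ell_W$ be the sum of $\ell(\partial f)$ over its plates. Consider the terms of $W$ in which $\tau$ is a plate, a rectangle or a half-square. In each such term we select a pair of vertices.

If $\tau$ is a plate, select $a$ and $b$. Otherwise two of $v_\tau,a,b$ lie in one horizontal path or half-square, and we select those. Their values are taken on the boundary of one plate. They are joined there by at most three edges, which belong to $\tau$ or to adjacent half-squares. Each edge of a plate is used $O(1)$ times. So the distances in $\mathcal P$ between the selected pairs sum to $O(\ell_W)$.

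If $W$ is a product, then all four values in a term are taken on the boundaries of its two plates. Hence some second pair of values is taken on a common plate, and has distance at most $\min\{2,\ell_W\}$. By \eqref{equation:wedge}, the chamber contributes $O(\ell_W\min\{1,\ell_W\})$. Each plate lies on two chambers, so these contributions total $O(N)$ by \eqref{equation:energy}.

If $W$ is not a product, then the terms considered above contribute $O(\ell_W)$. Such chambers have $O(N)$ plates in total, and $\ell\leq1+\ell\min\{1,\ell\}$. So these contributions also total $O(N)$. The only terms left are those in which $\tau$ is a region that is not a rectangle, and there are $O(N)$ of them by Theorem \ref{theorem:structure}.

\smallskip
Thus $\sum_\sigma\|\Psi(\sigma)\|=O(N)$, and \eqref{equation:volume} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:knots}]
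A hyperbolic knot has $|\chi(K)|=\min\{2g(K),\gamma(K)\}-1$, which gives the inequality. The second statement follows from the theorem of J{\o}rgensen and Thurston that the hyperbolic $3$-manifolds of bounded volume are Dehn fillings of finitely many manifolds \cite[Chapter 5]{Th}.
\end{proof}

\begin{example}
Let $K_i$ be Brittenham's hyperbolic knots of free genus one with $\vol(K_i)\to\infty$ \cite{Br2}. Because their genus is one, the lower bounds on Turaev genus from concordance invariants \cite{DL1,JKK} and from the spanning surface defect \cite{It} stay bounded along this sequence. Corollary \ref{corollary:knots} gives
$$g_T(K_i)\geq\frac{\vol(K_i)}{C}-2.$$
So their Turaev genera and dealternating numbers grow at least linearly with their volumes.
\end{example}

\end{document}
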